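\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Af}{{\mathfrak A}}
\newcommand{\Mf}{{\mathfrak M}}
\newcommand{\Rf}{{\mathfrak R}}
\newcommand{\bE}{{\bm E}}
\newcommand{\bB}{{\bm B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\lk}{lk}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{\LARGE Local observables of the electromagnetic field. \\
Movable charges, Wilson loops and Dirac quantization}
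\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract.}
Dirac's quantization condition is derived from Gauss' law and the
locality of observables, without assuming a gauge potential, minimal
coupling or the Lorentz force. The result applies to local theories
whose infrared scaling limit is the free electromagnetic field, and to
charges whose position within a large ball cannot be determined with
certainty from outside. It is shown that such charges can be
transported along any path by local observables, and that transport
around a closed path produces the Aharonov-Bohm phase with the charge
measured by Gauss' law. The corresponding Wilson loops belong to the
limit algebras of arbitrarily thin rings, although the field in these
rings does not generate them. Hence any two charges $(e,g)$ and
$(e',g')$ satisfy $eg'-ge' \in 2\pi\ZZ$. Conversely, any two charges
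obeying this condition are realized in a local model of static dyons.

\section{Introduction}
\label{sec1}

We determine in this paper which electric and magnetic charges can
coexist in a local quantum theory whose only long range degrees of
freedom are photons. The charges are defined by Gauss' law, and all
assumptions concern observables and their states. We prove that two
species of movable charges, with values $q=(e,g)$ and $q'=(e',g')$,
can occur in one such theory if and only if
\be \label{e.1.1}
q \wedge q' \doteq e g' - g e' \in 2\pi\ZZ \, .
\ee
This is the condition of Dirac \cite{Di}, in the form given to it by
Schwinger and Zwanziger \cite{Sch,Zw}. Units are those of
Heaviside and Lorentz, with $\hbar=c=1$.

\medskip
Behind this result lies the question whether gauge fields can be
recovered from local observables \cite{Haag}. For global gauge groups
it was answered by Doplicher, Haag and Roberts \cite{DHR,DR}. For
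electromagnetism, Buchholz, Ciolli, Ruzzi and Vasselli have shown that
the \textit{gauge bridges} joining static charges act by outer
automorphisms on the universal algebra of the field, and they have
adjoined operators implementing them \cite{BCRV1,BCRV3,BCRV4}. In
that construction the charges are external and can take any real
value. We consider instead theories in which charged matter is already
present, and we show that the observables then contain the bridges and
the holonomies of a gauge field.

\medskip
There are two physical hypotheses. The first says that the vacuum is
in the Coulomb phase: its infrared scaling limit is the free
electromagnetic field. At finite distances the theory may be
interacting, and neither Maxwell equation need be homogeneous. The
second is a selection criterion for states containing a pair of
opposite charges: no measurement outside a large ball can tell with
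certainty at which of two places in the ball a charge is located. It
plays the role of the criteria in \cite{DHR,BF}, but it allows for the
dipole field by which the two states differ.

\medskip
The main step is to show that Gauss' law fixes the phase which a
charge acquires on a closed path. We transport the charge from $b$ to
$a$ along two different paths and divide a sphere around $a$ into two
caps, each of which is avoided by one of the paths. The fluxes through
the caps add up to the charge if the pair is present, and to zero in
states of soft photons. Comparing these two relations gives the
Aharonov-Bohm phase \cite{AB}. From it we deduce that the Wilson loop
of charge $q$ is a limit of observables localized along the path.

\medskip
Earlier derivations of \eqref{e.1.1} take the coupling of the charges
to the field as given, through a vector potential
\cite{Di,Sch,Zw,WY,FM} or through the Lorentz force \cite{Ja}. Closest
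to the present approach is the work of Casini, Huerta, Mag\'an and
Pontello \cite{CHMP,CM1}. They point out that \eqref{e.1.1} follows
from locality once Wilson and 't~Hooft loops can be assembled from
pieces localized along the loop, as happens in Lagrangian theories
with charged fields. The last step of our proof is their argument. Our
contribution is to derive its premise without such fields.

\medskip
The paper is divided as follows. Section~\ref{sec2} collects facts
about the free field, defines the Coulomb phase and shows that its
limit net is local. In Sect.~\ref{sec3} we state the selection
criterion, construct the bridges and put Gauss' law into exponential
form. The Aharonov-Bohm phase, the Wilson loops and condition
\eqref{e.1.1} are obtained in Sect.~\ref{sec4}. Section~\ref{sec5}
contains the models which establish the converse. We end with remarks
on the scope of the results.

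\section{The Coulomb phase}
\label{sec2}

We work in a fixed Lorentz frame. The letter $O$ denotes an open ball
in $\RR^3$, and $G^\delta$ is the open $\delta$-neighborhood of a set
$G \subset \RR^3$. Test functions are real, smooth and of compact
support.

\medskip
We begin with the free field $\bE_0,\bB_0$ on the photon Fock space
$\Fc$, with vacuum $\Omega_0$ and Hamiltonian $H_0$. Let $\Dc$ be the
space of pairs $w=(u,v)$ of vector-valued test functions on $\RR^3$.
For $\lambda \in \RR^2$ and a vector field $s$ we write
$\lambda s = (\lambda_1 s, \lambda_2 s)$. The time zero fields
$\Phi(w) \doteq \bE_0(u)+\bB_0(v)$ vanish on gradients, and their
exponentials $W(w) \doteq e^{i\Phi(w)}$ satisfy
\begin{gather}
W(w)W(w') = e^{-i\sigma(w,w')/2} \, W(w+w') \, , \label{e.2.1} \\
\sigma(w,w') \doteq \int (u \cdot \curl v' - v \cdot \curl u') \, .
\nonumber
\end{gather}
In particular,
$\sigma(\lambda s,\mu s') = (\lambda \wedge \mu) \int s \cdot \curl s'$.
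For open $G$ let $\Rf(G)$ be the von Neumann algebra generated by the
$W(w)$ with $\supp w \subset G$. If $G$ is bounded and not empty,
$\Omega_0$ is cyclic and separating for $\Rf(G)$ by the Reeh-Schlieder
theorem.

\medskip
Let $w(t)$ be the solution of $\dot u = \curl v$, $\dot v = -\curl u$
with initial value $w$. Its support spreads at most with speed $1$,
and $e^{itH_0}\Phi(w)e^{-itH_0} = \Phi(w(-t))$. So the free field,
smeared with a test function $f : t \mapsto f_t \in \Dc$ on spacetime,
equals $\Phi(w_f)$, where $w_f \doteq \int \! dt \, f_t(-t)$. The
support of $w_f$ lies in the \textit{shadow} of $f$,
\[
\sh f \doteq \{ y \in \RR^3 : |y-x| \leq |t| \
\text{for some} \ (t,x) \in \supp f \} \, .
\]
We say that $f$ represents $w$ if $w_f=w$. Every $w$ is represented by
\be \label{e.2.2}
f_t \doteq \tau(t) \, w(t) \, ,
\ee
where $\tau$ is a test function with integral $1$. If $\tau$ is
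supported close to $0$, the shadow of this function lies in any given
neighborhood of $\supp w$. If $w$ is a gradient, then $w(t)=w$.

\medskip
A \textit{loop} is a smooth, oriented, simple closed curve
$\gamma \subset \RR^3$. We call $r>0$ \textit{small} if $\gamma^{2r}$
is a tubular neighborhood of $\gamma$; the sets $\gamma^\rho$,
$\rho \leq 2r$, are then solid tori. Choose a test function
$\vartheta$ with integral $1$ and support in $\{ |x|<r/2 \}$, and put
$m_\gamma(x) \doteq \oint_\gamma \vartheta(x-y) \, dy$. This field is
free of divergence, so $m_\gamma = \curl s_\gamma$ for some test
function $s_\gamma$. The \textit{Wilson loop} of charge $q=(e,g)$ is
\be \label{e.2.3}
Y_q(\gamma) \doteq e^{\, i (e \bB_0(s_\gamma) - g \bE_0(s_\gamma))} \, .
\ee
For $g=0$ it is the holonomy $e^{ie \int m_\gamma \cdot {\bm A}}$ of the
vector potential, and for $e=0$ it is a 't~Hooft loop. By
\eqref{e.2.1} one has
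\be \label{e.2.4}
W(w)^* \, Y_q(\gamma) \, W(w) = e^{\, i q \cdot \oint_\gamma w} \,
Y_q(\gamma) \quad \text{if} \ \ \curl w = 0 \ \ \text{on} \ \
\gamma^{r/2} \, .
\ee
If two loops have disjoint $r$-neighborhoods, the same relation gives
the familiar commutator involving their linking number, cf.\
\cite{BCRV2},
\be \label{e.2.5}
Y_q(\gamma) \, Y_{q'}(\gamma') =
e^{-i (q \wedge q') \lk(\gamma,\gamma')} \,
Y_{q'}(\gamma') \, Y_q(\gamma) \, .
\ee
Cutting off the gradient of an angle variable along the solid torus
$\gamma^{2r}$, one obtains a test function $s$ with
\be \label{e.2.6}
\curl s = 0 \ \ \text{on} \ \gamma^r \, , \qquad
\oint_\gamma s = 1 \, .
\ee
The operators $W(\lambda s)$ commute with $\Rf(\gamma^r)$. So
\eqref{e.2.4} shows that $Y_q(\gamma) \notin \Rf(\gamma^r)$ for
$q \neq 0$. It is known that the loops account for the whole failure
of duality for rings, cf.\ \cite{CHMP}. We need this fact in the
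following form.

\begin{lemma} \label{l.2.1}
Let $N$ be a bounded operator on $\Fc$.

\noindent (i) Let $s$ be as in \eqref{e.2.6}. If $N$ commutes with all
$W(\lambda s)$, $\lambda \in \RR^2$, and with all $W(w)$ for which
$\supp w$ is disjoint from the closure of $\gamma^{r/2}$, then
$N \in \Rf(\gamma^{3r/4})$.

\noindent (ii) If $N$ commutes with all $W(w)$ for which $\supp w$ is
disjoint from the closure of a ball $O$, then $N \in \Rf(O^\delta)$
for every $\delta>0$.
\end{lemma}
\begin{proof}
The vectors $\xi_w \doteq \Phi(w)\Omega_0$ are dense in the one-photon
space, and
$2 \, \mathrm{Im} \langle \xi_w,\xi_{w'} \rangle = \sigma(w,w')$. To a
one-photon vector $\xi$ we assign the pair $M_\xi=(M_1,M_2)$ of
vector-valued distributions given by
$2 \, \mathrm{Im} \langle \xi_w,\xi \rangle =
\int (u \cdot M_2 - v \cdot M_1)$. They are free of divergence. The
map $\xi \mapsto M_\xi$ is injective, commutes with spatial
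translations, and sends $\xi_w$ to $\curl w$.

By Araki's duality theorem \cite{Ar}, the commutant of the Weyl
operators of a real subspace of the one-particle space is generated by
the Weyl operators of its symplectic complement. For (i) it therefore
suffices to consider a vector $\xi$ such that $M_\xi$ is supported in
the closure of $\gamma^{r/2}$ and
$\mathrm{Im} \langle \xi_{\lambda s},\xi \rangle = 0$ for all
$\lambda$, and to approximate it by vectors $\xi_w$ with
$\supp w \subset \gamma^{3r/4}$.

Averaging $\xi$ over small translations, we get vectors
$\xi_n \to \xi$ for which $M_{\xi_n}$ is a divergence free test
function in $\gamma^{3r/4}$. The second de Rham cohomology with
compact supports of this solid torus is spanned by $m_\gamma$. Thus
$M_{\xi_n} = \mu_n m_\gamma + \curl w_n$ with $\mu_n \in \RR^2$ and
$\supp w_n \subset \gamma^{3r/4}$, that is,
$\xi_n = \xi_{\mu_n s_\gamma} + \xi_{w_n}$. By \eqref{e.2.6},
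$\lambda \wedge \mu_n =
2 \, \mathrm{Im} \langle \xi_{\lambda s},\xi_n \rangle \to 0$ for every
$\lambda$. So $\mu_n \to 0$ and $\xi_{w_n} \to \xi$. The proof of (ii)
is the same, the cohomology group being trivial for a ball.
\end{proof}

We now describe the theories to be studied. To each ball $O$ there is
assigned, in an order preserving manner, a von Neumann algebra
$\Af(O)$ on a Hilbert space $\Hc$. It consists of the observables in
the double cone with base $O$. The algebras of disjoint balls commute.
There are a selfadjoint Hamiltonian $H$ and a unit vector $\Omega$
with $H\Omega=0$, and the time evolution is causal,
\be \label{e.2.7}
e^{itH} \Af(O) \, e^{-itH} \subset \Af(O^{|t|}) \, , \quad t \neq 0 \, .
\ee
For open $G$ we denote by $\Af(G)$ the algebra generated by the
$\Af(O)$ with $O \subset G$. The electromagnetic field is a family of
selfadjoint operators $F(f)$, labeled by the spacetime test functions
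used above, which is covariant under time translations and satisfies
$F(tf)=tF(f)$ for $t \in \RR$. The unitary $e^{iF(f)}$ belongs to
$\Af(O)$ if $\sh f \subset O$, and it commutes with $\Af(O)$ if
$\sh f \cap O = \emptyset$. We call these data a \textit{local
theory}. Every Haag-Kastler net with a local field $F$ is an example.
Lorentz invariance will not be used.

\medskip
To pass to large distances we put $f_R(x) \doteq R^{-2} f(x/R)$,
$x \in \RR^4$, $R \in \NN$, and fix a free ultrafilter on $\NN$. Let
$\Hc^\infty$ be the Hilbert space of bounded sequences $(\xi_R)$ in
$\Hc$, modulo null vectors, whose scalar product is the limit of
$\langle \xi_R,\xi'_R \rangle$ along the ultrafilter. The constant
sequence $\Omega$ is again denoted by $\Omega$. Bounded sequences of
operators act on $\Hc^\infty$. We write $\Af^\infty(G)$ for the
*-algebra of bounded sequences $A=(A_R)$ with $A_R \in \Af(RG)$, and
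we put
\[
V(f) \doteq \big( e^{iF(f_R)} \big) \, , \qquad
A_h \doteq \Big( \int \! dt \, h(t) \, e^{itRH} A_R \, e^{-itRH} \Big)
\, ,
\]
where $h$ is a test function on $\RR$. The operators in $A_h$ are
localized in regions of size $R$ and transfer energies of order $1/R$.
They are the infrared version of the elements of the scaling algebra
of Buchholz and Verch \cite{BV}.

\medskip \noindent
\textbf{Definition:} A local theory is in the \textit{Coulomb phase}
if the following two conditions hold.
\begin{itemize}
\item[(C1)] For all test functions $f^1,\dots,f^n$, the ordinary limit
\[
\lim_{R \to \infty} \langle \Omega, e^{iF(f^1_R)} \cdots
e^{iF(f^n_R)} \Omega \rangle
\]
exists and equals
$\langle \Omega_0, W(w_{f^1}) \cdots W(w_{f^n}) \Omega_0 \rangle$.
\item[(C2)] For every ball $O$, every $A \in \Af^\infty(O)$ and every
$h$, the vector $A_h\Omega$ lies in the closed span of the vectors
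$V(f)\Omega$.
\end{itemize}

Condition (C1) says that $F$ becomes the free field at large
distances. It fixes the normalization of $F$, and thereby the unit of
charge. Condition (C2) says that nothing else survives in this limit.
Both are expected to hold in electrodynamics with massive matter.

\medskip
By (C1) we may identify the closed span of the vectors $V(f)\Omega$
with $\Fc$, and $\Omega$ with $\Omega_0$. This subspace of
$\Hc^\infty$ reduces $V(f)$, which acts on it as $W(w_f)$. We also
note that
\be \label{e.2.8}
\lim_{t \to 0} \, \sup_R \,
\| (e^{itT_R}-1) \, e^{iF(f'_R)} \Omega \| = 0
\quad \text{for} \ \ T_R = RH \ \ \text{and} \ \ T_R = F(f_R) \, .
\ee
Indeed, by (C1) the characteristic functions of $T_R$ in these vectors
converge pointwise to a continuous function, so the spectral measures
are tight by L\'evy's continuity theorem.

\medskip
Let $P$ be the projection onto $\Fc$, and put
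$\widehat A \doteq PA \! \upharpoonright \! \Fc$. For bounded open $G$
we define the \textit{limit algebra} $\Mf(G)$ as the von Neumann
algebra on $\Fc$ generated by the operators $\widehat A$,
$A \in \Af^\infty(G)$. It describes how all observables in $RG$,
including those of the matter, act on photons with wavelengths of
order $R$.

\begin{lemma} \label{l.2.2}
In the Coulomb phase one has $\Rf(G) \subset \Mf(G)$. If $G_1$ and
$G_2$ have positive distance, then $\Mf(G_1)$ and $\Mf(G_2)$ commute.
\end{lemma}
\begin{proof}
Let $\supp w \subset G$. By a partition of unity, $W(w)$ is, up to a
phase, a product of operators $W(w_j)$, where each $w_j$ is supported
in a ball $O_j \subset G$. If $f_j$ represents $w_j$ and has its
shadow in $O_j$, then $V(f_j) \in \Af^\infty(G)$. This proves the
first statement.

Let $A \in \Af^\infty(G_1)$ and $A' \in \Af^\infty(G_2)$. Choose
$\delta$ smaller than the distance of the two sets, and $h \geq 0$
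with integral $1$ and support in $(-\delta,\delta)$. Then
$A_h \in \Af^\infty(G_1^\delta)$ by \eqref{e.2.7}. So $A_h$ commutes
with $A'$, and with the $V(f)$ whose shadows lie in some distant ball.
For these $f$ we have $A_h V(f)\Omega = V(f) A_h \Omega \in \Fc$ by
(C2). By the Reeh-Schlieder property, $A_h$ maps $\Fc$ into itself.
The same holds for its adjoint, so $A_h$ commutes with $P$. It follows
that $\widehat{A_h}$ commutes with $\widehat{A'}$. As $\delta \to 0$,
the operators $\widehat{A_h}$ stay bounded, and their matrix elements
between vectors $V(f)\Omega$ converge to those of $\widehat A$ by
\eqref{e.2.8}. Hence $\widehat A$ commutes with $\widehat{A'}$.
\end{proof}

\section{Charged pairs and gauge bridges}
\label{sec3}

As in \cite{BCRV3}, we consider neutral pairs, so that no charged
representations are needed. The vector $\Psi_R(a,b)$ in the following
definition describes a body of charge $q$ near $Ra$ and a compensating
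body near $Rb$. The bodies need not be elementary, and no bound on
their energy is required.

\medskip \noindent
\textbf{Definition:} A local theory contains a \textit{movable charge}
$q \in \RR^2$ if there are unit vectors $\Psi_R(a,b) \in \Hc$,
$a,b \in \RR^3$, $R \in \NN$, with $\Psi_R(b,b)=\Omega$ and the
following two properties.
\begin{itemize}
\item[(P1)] Let $a,a'$ lie in a ball $O$, and let $E_R$ be projections
in the commutant $\Af(RO)'$. If $E_R \Psi_R(a,b) \to 0$ as
$R \to \infty$, then also $E_R \Psi_R(a',b) \to 0$.
\item[(P2)] Let $a \neq b$. For all $f$ whose shadow contains neither
$a$ nor $b$, the vectors $F(f_R)\Psi_R(a,b)$ are defined, linear in
$f$ and bounded in $R$. If such a function has the form
$f_t = -\tau(t) \, \lambda \nabla\chi$, where $\lambda \in \RR^2$,
$\int \tau = 1$, and the test function $\chi$ equals $1$ near $a$ and
$0$ near $b$, then
\be \label{e.3.1}
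\big( F(f_R) - \lambda \cdot q \big) \, \Psi_R(a,b) \to 0 \, .
\ee
\end{itemize}

The operator $F(f_R)$ in \eqref{e.3.1} is a time average of the
integral of $\chi(x/R) \, (\lambda_1 \Div \bE + \lambda_2 \Div \bB)$.
So (P2) is Gauss' law, together with a bound on fluctuations of the
type used in \cite{Bu}.

\medskip
Property (P1) is a quantum version of Le Cam's notion of contiguity
\cite{LC}. If Haag duality holds, $\Af(RO)'$ is the algebra of
observables in the spacelike complement of the ball. The two states
need not be close on this algebra. It is only excluded that they
become perfectly distinguishable. It suffices, for example, that their
relative entropy $S(\omega'_R | \omega_R)$ on $\Af(RO)'$ stays
bounded, since
$S(\omega' | \omega) \geq \omega'(E) \log(1/\omega(E)) - \log 2$ for
any projection $E$. This is the behavior expected of unconfined
charges, because their dipole field and the vacuum fluctuations are
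both of order $R^{-2}$ at distance $R$. We verify (P1) in the models
of Sect.~\ref{sec5}. Note that it does not mention the field $F$.

\medskip
We first show that (P1) provides local operations which move the
charge. The argument uses Uhlmann's transition probability \cite{Uh}.

\begin{lemma} \label{l.3.1}
Property (P1) holds if and only if for all $O$, all $a,a' \in O$, all
$b$ and all $\varepsilon>0$ there is an $A \in \Af^\infty(O)$ with
\be \label{e.3.2}
\limsup_{R \to \infty} \| A_R \Psi_R(a,b) - \Psi_R(a',b) \|
\leq \varepsilon \, .
\ee
\end{lemma}
\begin{proof}
Since $E_R$ commutes with $A_R$, relation \eqref{e.3.2} implies (P1).
For the converse we write $\Psi, \Psi'$ for the two vectors. By (P1)
there is a $\delta \in (0,\varepsilon/2)$ such that, for all large $R$
and all projections $E \in \Af(RO)'$,
\be \label{e.3.3}
\| E\Psi \| \leq \delta \quad \text{implies} \quad
\| E\Psi' \| \leq \varepsilon/2 \, .
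\ee
Otherwise there would be a sequence of projections violating (P1).

Fix such an $R$. The set of vectors $A\Psi$ with $A \in \Af(RO)$ and
$\|A\| \leq \delta^{-2}$ is convex and weakly compact. We must show
that its distance $d$ from $\Psi'$ is at most $\varepsilon$. If $d>0$,
there is a unit vector $\eta$ such that
\be \label{e.3.4}
\mathrm{Re} \, \langle \eta,\Psi' \rangle \geq d + \delta^{-2} p \, ,
\qquad p \doteq \sup \{ |\langle \eta, A\Psi \rangle| :
A \in \Af(RO), \ \|A\| \leq 1 \} \, .
\ee
In particular $p \leq \delta^2$. Let $\omega_\eta, \omega_\Psi$ be the
vector states on $\Af(RO)'$, and let $\zeta_\eta,\zeta_\Psi$ be their
representatives in the natural cone of the standard form of this
algebra. Their scalar product is non-negative, and
$\| \zeta_\eta - \zeta_\Psi \|^2 \leq \| \omega_\eta - \omega_\Psi \|$
\cite{Haa}. There are partial isometries $v_\eta, v_\Psi$ which
intertwine the standard representation with the given one and map
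$\zeta_\eta,\zeta_\Psi$ to $\eta,\Psi$, respectively. Then
$v_\eta v_\Psi^* \in \Af(RO)$, whence
\[
p \geq \langle \zeta_\eta,\zeta_\Psi \rangle \geq
1 - \tfrac12 \| \omega_\eta - \omega_\Psi \| =
\| (1-E)\eta \|^2 + \| E\Psi \|^2 \, ,
\]
where $E \in \Af(RO)'$ is the support of the positive part of
$\omega_\eta - \omega_\Psi$. So $\| (1-E)\eta \| \leq \delta$ and
$\| E\Psi \| \leq \delta$. By \eqref{e.3.3} and \eqref{e.3.4},
\[
d \leq |\langle \eta,\Psi' \rangle| \leq
\| (1-E)\eta \| + \| E\Psi' \| \leq \varepsilon \, . \qedhere
\]
\end{proof}

For the rest of this section we assume that the theory is in the
Coulomb phase and contains a movable charge $q$. We fix $a \neq b$ and
write $\Psi$ for the vector $(\Psi_R(a,b)) \in \Hc^\infty$. A
\textit{tube} is a bounded, connected open set $S$ containing $a$ and
$b$. In any tube there are points $b=a_0,a_1,\dots,a_n=a$ such that
consecutive ones lie in a common ball inside $S$. Since
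$\Psi_R(b,b)=\Omega$, repeated application of Lemma~\ref{l.3.1} gives
\be \label{e.3.5}
\Psi \in \overline{\Af^\infty(S) \, \Omega}
\quad \text{for every tube} \ S \, .
\ee
Thus the same pair can be created, with any desired accuracy, by
observables localized along any path from $b$ to $a$. They take the
place of the gauge bridges of \cite{BCRV3}.

\medskip
Next we study the action of the field on $\Psi$. Let $\Hc(S)$ be the
closed span of $\Af^\infty(S) \Fc$, and let $\Hc_{ab}$ be the
intersection of these spaces over all tubes. It contains $\Psi$ by
\eqref{e.3.5}. We call $w \in \Dc$ \textit{avoidable} if its support
is disjoint from the closure of some tube $S$; the same word is used
for vector fields. Let $f$ represent $w$ and have a shadow disjoint
from $S$. Then
\be \label{e.3.6}
V(f) A \xi = A \, W(w) \xi \, , \qquad
A \in \Af^\infty(S) \, , \ \xi \in \Fc \, .
\ee
So the restriction of $V(f)$ to $\Hc(S)$ is a unitary which depends
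only on $w$. We denote it by $V(w)$. For fixed $S$, these unitaries
satisfy the Weyl relations \eqref{e.2.1}, and $t \mapsto V(tw)$ is
strongly continuous. The same $f$ can be used for two tubes avoiding
$\supp w$, so the action of $V(w)$ on $\Hc_{ab}$ does not depend on
the choice of $S$.

\medskip
The function $\nabla\chi$ in Gauss' law is not avoidable, since its
support separates $a$ from $b$. But it is a sum of two avoidable
functions, and Gauss' law can be expressed in terms of them.

\begin{lemma} \label{l.3.2}
Let $\chi$ be a test function which equals $1$ near $a$ and $0$ near
$b$, and let $-\nabla\chi = s_1+s_2$, where $s_1$ and $s_2$ are
avoidable. Then
\be \label{e.3.7}
V(\lambda s_1) \, \Psi = e^{i \lambda \cdot q} \,
V(-\lambda s_2) \, \Psi \, , \qquad \lambda \in \RR^2 \, .
\ee
\end{lemma}
\begin{proof}
We first show that $V(w)$ maps $\Hc_{ab}$ into itself if $w$ is
avoidable. Let $S_0$ be a tube whose closure avoids $\supp w$, let $S$
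be any tube, and let $S'$ be a tube with closure in $S$. Use a
partition of unity to write $w = w_1+\dots+w_n+w'$, where each $w_j$
is supported in a ball inside $S$ and $\supp w'$ avoids the closure of
$S'$. Represent these functions by $f_1,\dots,f_n,f'$ with shadows
close to their supports. By the Weyl relations on $\Hc(S_0)$, the
operator $V(w)$ agrees on $\Hc_{ab}$, up to a phase, with
$V(f_1) \cdots V(f_n) V(f')$. Now $V(f')$ maps $\Hc_{ab}$ into
$\Hc(S') \subset \Hc(S)$, and $V(f_j) \in \Af^\infty(S)$. So
$V(w)\Hc_{ab} \subset \Hc(S)$ for every $S$.

Put $w^i \doteq \lambda s_i$, $i=1,2$. We have obtained two continuous
unitary groups $t \mapsto V(tw^i)$ on $\Hc_{ab}$, and we claim that
they commute. Let $y \in \supp s_1$. Removing a point from a connected
open subset of $\RR^3$ leaves it connected. So there is a tube whose
closure avoids both $\supp s_2$ and a neighborhood of $y$. Hence there
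is a finite partition of unity $\{ \varphi_j \}$ on $\supp s_1$ such
that, for each $j$, the functions $\varphi_j w^1$ and $w^2$ are avoided
by a common tube. Since $\lambda \wedge \lambda = 0$, the form
$\sigma$ vanishes on any two of these functions. Thus
$V(t\varphi_j w^1)$ commutes with $V(t'w^2)$, and $V(tw^1)$ is the
product of the $V(t\varphi_j w^1)$. This proves the claim.

It remains to compute the generator of the product group on $\Psi$.
Let $S_i$ be a tube whose closure avoids $\supp s_i$. Represent $w^i$
by $f^i$ as in \eqref{e.2.2}, with a common $\tau$ such that
$\sh f^i \cap S_i = \emptyset$. Then
$f^1_t+f^2_t = -\tau(t) \lambda \nabla\chi$. By (P2), the sequences
$\eta^i_R \doteq F(f^i_R)\Psi_R(a,b)$ define vectors
$\eta^i \in \Hc^\infty$ with
$\eta^1+\eta^2 = (\lambda \cdot q) \Psi$. For any sequence $\xi_R$,
\[
\langle \xi_R, (e^{itF(f^i_R)}-1) \Psi_R(a,b) \rangle =
i \int_0^t \! dt' \,
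\langle e^{-it'F(f^i_R)} \xi_R, \eta^i_R \rangle \, .
\]
Let $\xi = AV(f')\Omega$ with $A \in \Af^\infty(S_i)$. Since $A_R$
commutes with $e^{-it'F(f^i_R)}$, relation \eqref{e.2.8} gives
\[
\lim_{t \to 0} \, t^{-1} \langle \xi, (V(tw^i)-1)\Psi \rangle =
i \langle \xi,\eta^i \rangle \, .
\]
The difference quotients are bounded in norm by $\| \eta^i \|$, so
this relation extends to all $\xi \in \Hc(S_i)$, in particular to all
$\xi \in \Hc_{ab}$. The weak and the strong generator of a continuous
unitary group coincide. Hence $t \mapsto V(tw^i)\Psi$ is strongly
differentiable at $0$, and its derivative is the projection of
$i\eta^i$ onto $\Hc_{ab}$. The derivative of
$t \mapsto V(tw^2)V(tw^1)\Psi$ is therefore $i(\lambda \cdot q)\Psi$.
So $\Psi$ is an eigenvector of the product group, and \eqref{e.3.7}
follows.
\end{proof}

\section{Wilson loops and Dirac's condition}
\label{sec4}

Throughout this section the theory is in the Coulomb phase. Let
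$\gamma$ be a loop and $r$ be small. We probe the ring $\gamma^r$ with
the coherent states $W(w)\Omega$, where $w=(u,v)$ satisfies
$\curl w=0$ on $\gamma^r$. They carry the classical fields
$\bB=\curl u$ and $\bE=-\curl v$, which vanish in the ring, and they
agree with the vacuum on $\Rf(\gamma^r)$. Their magnetic and electric
fluxes through $\gamma$ are $\phi_B = \oint_\gamma u$ and
$\phi_E = -\oint_\gamma v$. The following theorem shows that there are
observables in the ring which respond to these fluxes with the
Aharonov-Bohm phase $e^{i(e\phi_B - g\phi_E)}$. They create a pair
along one arc of $\gamma$ and annihilate it along the other.

\begin{theorem} \label{t.4.1}
Let $q$ be a movable charge. For every $\varepsilon>0$ there is an
$L \in \Af^\infty(\gamma^{r/2})$ such that
\be \label{e.4.1}
\big| \langle W(w)\Omega, \, L \, W(w)\Omega \rangle -
e^{\, i q \cdot \oint_\gamma w} \big| \leq \varepsilon
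\ee
for all $w \in \Dc$ with $\curl w = 0$ on $\gamma^r$.
\end{theorem}
\begin{proof}
Choose distinct points $a,b$ on $\gamma$. They divide the oriented
loop into an arc $\gamma_1$ from $b$ to $a$ and an arc $\gamma_2$ from
$a$ to $b$. Let $\chi$ be a test function which equals $1$ near $a$
and $0$ near $b$. The compact sets $\gamma_i \cap \supp \nabla\chi$,
$i=1,2$, are disjoint. Let $\kappa$ be a smooth function which equals
$0$ near the first and $1$ near the second, and put
\[
s_1 \doteq -\kappa \, \nabla\chi \, , \qquad
s_2 \doteq -(1-\kappa) \nabla\chi \, .
\]
There is a $\rho<r/2$ such that $s_i$ vanishes on $\gamma_i^{2\rho}$.
Since $\curl s_1 = -\curl s_2$, it follows that $\curl s_1=0$ on
$\gamma^{2\rho}$. Moreover,
\[
\oint_\gamma s_1 = - \int_{\gamma_2} \nabla\chi = \chi(a)-\chi(b) = 1 \, .
\]

The sets $S_i \doteq \gamma_i^\rho$ are tubes, and the closure of
$S_i$ avoids $\supp s_i$. By \eqref{e.3.5} there are, for any
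$\delta>0$, elements $A_i \in \Af^\infty(S_i)$ with
$\| A_i\Omega - \Psi \| \leq \delta$. We put
$L \doteq A_2^* A_1 \in \Af^\infty(\gamma^\rho)$. Since $s_1+s_2$ is a
gradient, $W(\lambda s_1) = W(-\lambda s_2)$ on $\Fc$. So
\eqref{e.3.6} gives
\begin{align*}
\langle W(\lambda s_1)\Omega, \, L \, W(\lambda s_1)\Omega \rangle
& = \langle A_2 W(-\lambda s_2)\Omega, \,
A_1 W(\lambda s_1)\Omega \rangle \\
& = \langle V(-\lambda s_2) A_2\Omega, \,
V(\lambda s_1) A_1\Omega \rangle \, .
\end{align*}
Replacing both vectors $A_i\Omega$ by $\Psi$ changes this expression
by at most $2\delta+\delta^2$, uniformly in $\lambda$. By
Lemma~\ref{l.3.2} the result is $e^{i\lambda \cdot q}$. For small
$\delta$ this proves \eqref{e.4.1} for $w=\lambda s_1$.

Now let $w$ be as in the statement, and put
$\lambda \doteq \oint_\gamma w$. On the solid torus $\gamma^{2\rho}$
the function $w-\lambda s_1$ has vanishing curl and vanishing period,
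so it is a gradient there. Hence it is the sum of the gradient of a
test function and a function $w'$ whose support avoids the closure of
$\gamma^\rho$. So $W(w)$ equals $W(w')W(\lambda s_1)$ up to a phase.
By Lemma~\ref{l.2.2}, $W(w')$ commutes with $\widehat L$. Thus $w$ and
$\lambda s_1$ give the same expectation value of $L$.
\end{proof}

The operator $\widehat L$ depends on the choice of the bridges, and
its norm may grow as $\varepsilon \to 0$. The next theorem extracts
from it the Wilson loop itself.

\begin{theorem} \label{t.4.2}
Let $q$ be a movable charge. Then $Y_q(\gamma) \in \Mf(\gamma^r)$ for
every loop $\gamma$ and every small $r$.
\end{theorem}
\begin{proof}
Take $L$ from Theorem~\ref{t.4.1} with $\varepsilon=1/2$, and $s$ as
in \eqref{e.2.6}. Let $L_q$ be a weak limit point, as $n \to \infty$,
of the bounded sequence
\[
(2n)^{-2} \int_{[-n,n]^2} \! d\lambda \ e^{-i\lambda \cdot q} \,
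W(\lambda s)^* \, \widehat L \, W(\lambda s) \, .
\]
Then $|\langle \Omega, L_q\Omega \rangle - 1| \leq 1/2$, so
$L_q \neq 0$, and
\be \label{e.4.2}
W(\lambda s)^* L_q \, W(\lambda s) = e^{i\lambda \cdot q} L_q \, ,
\qquad \lambda \in \RR^2 \, .
\ee
By Lemma~\ref{l.2.2}, $\widehat L$ commutes with the $W(w)$ for which
$\supp w$ avoids the closure of $\gamma^{r/2}$. Conjugation with
$W(\lambda s)$ multiplies these operators by phases, so $L_q$ commutes
with them as well. Let $\theta$ be a test function in $\gamma^{3r/4}$
which equals $1$ near the closure of $\gamma^{r/2}$. Since
$W(\lambda(1-\theta)s)$ commutes with $\widehat L$, we may replace $s$
by $\theta s$ in the integrand. Thus $L_q \in \Mf(\gamma^r)$.

Write $Y = Y_q(\gamma)$ and $N \doteq Y^* L_q \neq 0$. By
\eqref{e.2.4} and \eqref{e.4.2}, $N$ satisfies the assumptions of
Lemma~\ref{l.2.1}(i). So $N \in \Rf(\gamma^{3r/4})$. Consider the set
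\[
{\mathfrak I} \doteq \{ C \in \Rf(\gamma^r) : YC \in \Mf(\gamma^r) \}
\, .
\]
It contains $N$. As $Y$ normalizes $\Rf(\gamma^r)$, and this algebra
is contained in $\Mf(\gamma^r)$, the set ${\mathfrak I}$ is a weakly
closed two-sided ideal. Hence
${\mathfrak I} = (1-E')\Rf(\gamma^r)$ for a central projection $E'$ of
$\Rf(\gamma^r)$. We have to show that $E'=0$.

Let $E \in \Rf(\gamma^{3r/4})$ be the range projection of $N$. Then
$E'E=0$, and $E'$ commutes with $e^{itH_0} E e^{-itH_0}$ for
$|t|<r/4$. By a theorem of Borchers \cite{Bo}, these two properties
and $H_0 \geq 0$ imply $E' e^{itH_0} E = 0$ for all $t$. Taking the
mean over $t$, we find that $E\Omega=0$ or $E'\Omega=0$. Since
$\Omega$ is separating for $\Rf(\gamma^r)$ and $E \neq 0$, it follows
that $E'=0$. So $1 \in {\mathfrak I}$, which is the assertion.
\end{proof}

For $q \neq 0$, the algebra $\Mf(\gamma^r)$ is thus strictly larger
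than the algebra $\Rf(\gamma^r)$ generated by the field in the ring.
It contains the holonomy of a gauge field, with the charge measured by
Gauss' law as coupling constant. We can now use locality as in
\cite{CHMP}.

\begin{theorem} \label{t.4.3}
Let $q$ and $q'$ be movable charges of a local theory in the Coulomb
phase. Then $q \wedge q' \in 2\pi\ZZ$.
\end{theorem}
\begin{proof}
Choose two loops with linking number $1$, and $r$ so small that their
$r$-neighborhoods have positive distance. By Theorem~\ref{t.4.2} and
Lemma~\ref{l.2.2}, $Y_q(\gamma)$ and $Y_{q'}(\gamma')$ commute. The
statement follows from \eqref{e.2.5}.
\end{proof}

\begin{corollary} \label{c.4.4}
Let $\Sigma \subset \RR^2$ be the group generated by all movable
charges of a local theory in the Coulomb phase. If two of them are
linearly independent, then $\Sigma$ is a lattice. If, in addition, one
of them is purely electric and not zero, then
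\[
\Sigma = \big\{ \big( e_0 (n + m\theta/2\pi), \, m g_0 \big) :
n,m \in \ZZ \big\}
\]
with $e_0,g_0>0$, $e_0 g_0 \in 2\pi\ZZ$ and $\theta \in \RR$.
\end{corollary}
\begin{proof}
By bilinearity, $q \wedge q' \in 2\pi\ZZ$ for all $q,q' \in \Sigma$.
If $q_1,q_2 \in \Sigma$ are independent, the linear isomorphism
$q \mapsto (q \wedge q_1, q \wedge q_2)$ maps $\Sigma$ into
$(2\pi\ZZ)^2$. So $\Sigma$ is discrete and of rank two. For the second
statement let $(e_0,0)$ generate the purely electric elements of
$\Sigma$, and complete it to a basis by an element
$(e_0\theta/2\pi, g_0)$.
\end{proof}

In this case the character group of $\Sigma$ is a torus. So the
compactness of the gauge group, from which charge quantization is
usually deduced, is here a consequence of the structure of the
observables.

\section{Static dyons}
\label{sec5}

We show in this section that our hypotheses are consistent with
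non-zero charges and imply no restriction on two charges beyond
\eqref{e.1.1}. The models use bridges between static charges as in
\cite{BCRV3,BCRV4}. To accommodate magnetic charge, we put the two
species on mutually dual lattices, as is customary in lattice gauge
theory. The electromagnetic field remains in the continuum.

\begin{theorem} \label{t.5.1}
Let $q_1,q_2 \in \RR^2 \setminus \{0\}$ and
$q_1 \wedge q_2 \in 2\pi\ZZ$. There is a local theory in the Coulomb
phase, with $H \geq 0$, in which $q_1$ and $q_2$ are movable charges.
\end{theorem}

The proof occupies the rest of the section. For $k \in \Dc$ we denote
by $k^\perp$ and $k^\parallel$ the transverse and longitudinal parts.
There is a Weyl operator $D(k^\perp)$ on $\Fc$ which shifts the free
field by $k^\perp$,
\begin{align}
D(k^\perp)^* \, \Phi(w) \, D(k^\perp) & = \Phi(w) +
\textstyle \int w \cdot k^\perp \, , \label{e.5.1} \\
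D(k^\perp)^* H_0 \, D(k^\perp) & = H_0 + \Phi(k) +
\tfrac12 \| k^\perp \|_2^2 \, . \nonumber
\end{align}
It depends strongly continuously on $k$. If $k$ is free of divergence
and supported in a ball, then $D(k)=W(w)$ for some $w$ supported in
that ball. In particular, $D(-q \, m_\gamma) = Y_q(\gamma)$.

\medskip
Let $\Lambda_1 \doteq \ZZ^3$ and
$\Lambda_2 \doteq \ZZ^3 + (\frac12,\frac12,\frac12)$. Let $Z$ be the
group of pairs $z=(z_1,z_2)$, where $z_i$ is a finite integer
combination of oriented edges of $\Lambda_i$, and let $Z_0$ be the
subgroup of cycles. The boundary $\partial z$ assigns an integer to
each lattice site; let $|\partial z|$ be the sum of the moduli of
these integers. Fix a radial test function $\vartheta \geq 0$ with
integral $1$ whose support is the closed ball of radius $1/8$.
Smearing $z_i$ with $\vartheta$ gives a vector field $m_{z_i}$, as for
loops, and we put
\[
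k_z \doteq - q_1 m_{z_1} - q_2 m_{z_2} \in \Dc \, , \qquad
\text{so that} \quad
\Div k_z = \textstyle \sum_i q_i \, (\partial z_i) * \vartheta \, .
\]
For cycles $c \in Z_0$ let
$Y(c) \doteq D(-q_1 m_{c_1}) \, D(-q_2 m_{c_2})$. Each factor is a
representation of the respective group of cycles, because
$q_i \wedge q_i = 0$. The edges of the two lattices are at distance at
least $1/2$, so smearing does not change linking numbers. As in
\eqref{e.2.5}, the two factors commute, since
$q_1 \wedge q_2 \in 2\pi\ZZ$. Thus $Y$ is a unitary representation of
$Z_0$. This is the only place where Dirac's condition is used.

\medskip
We take for $\Hc$ the space of functions $\psi : Z \to \Fc$ which
satisfy $\psi(z+c) = Y(c)^* \psi(z)$ for $c \in Z_0$ and are square
summable over $Z/Z_0$. On it we define fields, bridges and the
Hamiltonian by
\begin{align}
(F(w)\psi)(z) & \doteq \big( \Phi(w) + \textstyle \int w \cdot k_z \big)
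\psi(z) \, , \nonumber \\
(X(y)\psi)(z) & \doteq \psi(z-y) \, , \quad y \in Z \, , \label{e.5.2} \\
(H\psi)(z) & \doteq \big( H_0 + \Phi(k_z) + \tfrac12 \| k_z \|_2^2 +
|\partial z| \big) \psi(z) \, , \nonumber
\end{align}
and we put $F(f) \doteq F(w_f)$. By \eqref{e.5.1} these operators are
compatible with the condition imposed on $\psi$. The algebra $\Af(O)$
is generated by the $e^{iF(w)}$ with $\supp w \subset O$ and the
$X(y)$, where $y$ is an edge with $\supp k_y \subset O$.

\medskip
The space $\Hc$ is a direct sum of copies of $\Fc$, one for each
charge configuration $\partial z$. We identify such a summand with
$\Fc$ by the map $\psi \mapsto D(k_z^\perp)\psi(z)$, which depends on
the representative $z$ only through a phase. In this picture,
\be \label{e.5.3}
F(w) = \Phi(w) + \textstyle \int w \cdot k_z^\parallel \, , \qquad
H = H_0 + \tfrac12 \| k_z^\parallel \|_2^2 + |\partial z| \, ,
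\ee
where $k_z^\parallel$ is the Coulomb field of the configuration. The
bridge $X(y)$ adds $\partial y$ to the configuration and acts on $\Fc$
as $D(k_y^\perp)$, up to a phase. We let $\Omega$ be the Fock vacuum
in the summand without charges.

\medskip
\textit{The model is a local theory.} The bridges commute with each
other, and $X(y)^* F(w) X(y) = F(w) + \int w \cdot k_y$. This gives
the required commutation relations for disjoint regions. The
longitudinal part of $w(t)$ is constant in time, so \eqref{e.5.3}
implies $e^{itH} F(w) e^{-itH} = F(w(-t))$. It remains to check
\eqref{e.2.7} for an edge $y$. By \eqref{e.5.2},
\[
X(y)^* H X(y) = H + F(k_y) + \tfrac12 \| k_y \|_2^2 + M_y \, ,
\]
where $M_y$ is multiplication by $|\partial(z+y)| - |\partial z|$. The
operator $M_y$ commutes with $H$ and with the fields, and the fields
have scalar commutators. So the usual formula for a linear
perturbation of the free dynamics gives
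\[
e^{itH} X(y) \, e^{-itH} = c(t) \, X(y) \,
\exp \Big( i F \big( \textstyle \int_0^t dt' \, k_y(-t') \big) \Big)
\, e^{itM_y}
\]
with a numerical phase $c(t)$. Now $M_y$ is a function of the integers
$(\partial z)(x)$ at the two end points $x$ of $y$. Each of them is a
multiple of some $F(\lambda\nabla\chi)$, where $\chi$ is supported in
the ball of radius $1/8$ about $x$. This ball is contained in
$\supp k_y$. Hence \eqref{e.2.7} holds.

\medskip
\textit{The model is in the Coulomb phase.} On the summand without
charges, $F$ is the free field. There are unitary dilations $U_R$ on
$\Fc$ which fix $\Omega_0$ and satisfy
$U_R W(w_f) U_R^* = W(w_{f_R})$ and $U_R H_0 U_R^* = RH_0$. So (C1)
holds, with equality for every $R$.

Let $A \in \Af^\infty(O)$ with $\| A_R \| \leq 1$. Then $A_h\Omega$ is
the sequence $\tilde h(RH) A_R\Omega$, where
$\tilde h(p) = \int \! dt \, h(t) e^{itp}$. On the summands containing
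charges we have $H \geq 1$, so these components tend to $0$ in norm.
The remaining component is $\tilde h(RH_0) A^0_R \Omega_0$, where
$A^0_R$ is the compression of $A_R$ to the summand without charges. By
Lemma~\ref{l.2.1}(ii), $U_R^* A^0_R U_R$ lies in the unit ball of
$\Rf(O^1)$.

We now use the phase space properties of the free field: for any ball
$O$, the set of vectors $e^{-H_0} C\Omega_0$, with $C$ in the unit
ball of $\Rf(O)$, is precompact. This follows from the trace class
property proved in \cite{LMPR}, which implies Buchholz-Wichmann
nuclearity \cite{BDL}. Since $\tilde h$ vanishes at infinity,
$e^{-H_0}$ may be replaced by $\tilde h(H_0)$. Hence
$U_R^* \tilde h(RH_0) A^0_R \Omega_0$ converges in norm along the
ultrafilter to some $\xi \in \Fc$, and $A_h\Omega = (U_R\xi)$.
Approximating $\xi$ by linear combinations of vectors
$W(w_f)\Omega_0$, we obtain (C2).

\medskip
\textit{The charges are movable.} Fix $i$, and choose for each $a$ and
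$R$ a point $[Ra] \in \Lambda_i$ nearest to $Ra$. Let $\Psi_R(a,b)$ be
the Fock vacuum in the summand determined by a path $z$ in $\Lambda_i$
from $[Rb]$ to $[Ra]$. Then $\Psi_R(b,b)=\Omega$. We have
$w_{f_R}(x) = R^{-1} w_f(x/R)$, and $R^2 k_z^\parallel(Rx)$ is bounded
uniformly in $R$ on compact sets which do not contain $a$ or $b$. So
the bound in (P2) follows from \eqref{e.5.3}. The vector in
\eqref{e.3.1} vanishes for large $R$ by the formula for $\Div k_z$.

We verify (P1) in the form \eqref{e.3.2}. Let $a,a' \in O$, and let
$y$ be a path in $\Lambda_i$ from $[Ra]$ to $[Ra']$ which stays within
a fixed distance of the segment joining these points. For large $R$ we
have $X(y) \in \Af(RO)$. Up to a phase, $X(y)\Psi_R(a,b)$ is the
vector $D(k_y^\perp)\Omega_0$ in the summand containing
$\Psi_R(a',b)$. On that summand, $W(w)$ agrees with $e^{iF(w)}$ up to
a phase. It therefore suffices to map $D(k_y^\perp)\Omega_0$
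approximately to $\Omega_0$ by a linear combination of Weyl operators
localized in $RO$, where the sum of the moduli of the coefficients is
independent of $R$.

Choose $\rho>0$ such that the closed $\rho$-neighborhood of the
segment from $a$ to $a'$ lies in $O$. Define $k'$ in the same way as
$k_y$, with $y$ replaced by the segment from $[Ra]$ to $[Ra']$ and
$\vartheta(x)$ by $(\rho R)^{-3} \vartheta(x/\rho R)$. The divergence
of $k_y-k'$ consists of two neutral, radial distributions. By Newton's
theorem, $(k_y-k')^\parallel$ is supported in $RO$ for large $R$, and
hence so is $(k_y-k')^\perp$. Thus a single Weyl operator in $RO$ maps
$D(k_y^\perp)\Omega_0$ to $D(k'^\perp)\Omega_0$, up to a phase.

The rescaled functions $R^2 k'(Rx)$ converge in $\Dc$ to some
$k_\infty$. So $U_R^* D(k'^\perp)\Omega_0$ converges to
$D(k_\infty^\perp)\Omega_0$. This vector is cyclic for $\Rf(O)$,
because $D(k_\infty^\perp)$ normalizes that algebra. Hence some finite
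linear combination of Weyl operators in $O$ maps it to within
$\varepsilon$ of $\Omega_0$. Conjugating this combination with $U_R$,
we obtain the required operators. This proves (P1) and completes the
proof of Theorem~\ref{t.5.1}.

\medskip
The construction also shows that condition (C2) cannot be omitted from
Theorem~\ref{t.4.3}. Given arbitrary non-zero $q_1,q_2$, use two
copies of the free field, and give the two species additional charges
$p_1,p_2$ with respect to the second copy, where
$p_1 \wedge p_2 = -q_1 \wedge q_2$. Then $Y$ is again a representation
and the preceding arguments apply. If $F$ is taken to be the first
field, one obtains a local theory satisfying (C1) in which $q_1$ and
$q_2$ are movable charges. This corresponds to the known fact that a
second massless vector field can shift charges by arbitrary amounts
\cite{Ho}.

\section{Conclusions}
\label{sec6}

Gauss' law describes how a charge acts on the electromagnetic field.
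We have shown that, in the Coulomb phase, it also determines how the
field acts on a movable charge at large distances. The observables
which transport the charge around a loop measure the holonomy of a
gauge field, and the coupling constant is the charge itself. So the
gauge fields, whose traces were found in \cite{BCRV3} in the form of
outer automorphisms, appear here as Wilson loops in the limit algebras
of thin rings. Their mutual commutativity is Dirac's condition, and
Theorems~\ref{t.4.3} and \ref{t.5.1} show that it is necessary and
sufficient for two movable charges to coexist.

\medskip
The scope of these results is set by their hypotheses. Conditions
(C1), (C2), (P1) and (P2) select a phase and a class of states, and we
have not derived them from the spectrum condition. The models of
Sect.~\ref{sec5} satisfy all of them, with causal dynamics and
positive energy, but they are not Poincar\'e covariant. The theorems
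of Sect.~\ref{sec4} apply to Poincar\'e covariant theories as well,
although no such theory with charged matter in the Coulomb phase has
been constructed. Nor do we claim that magnetic charges must exist.
Without them, electric charge need not be quantized, as
Theorem~\ref{t.5.1} shows for $q_2 = \sqrt2 \, q_1$.

\medskip
We finally comment on related work of Casini and Mag\'an \cite{CM2},
who classify violations of Haag duality for rings in terms of abelian
groups, assuming finite index. For the electromagnetic field the index
is infinite, and the loops of all charges $q \in \RR^2$ are available.
Theorem~\ref{t.4.2} shows that a loop is generated by the observables
in a ring whenever states carrying its charge exist and satisfy our
criterion. We have not proved the converse, which would produce
charged states from such loops. It would be a step towards the
completeness of the charge spectrum discussed in \cite{CM1}.

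\begin{thebibliography}{99}

\bibitem{AB} Y.~Aharonov and D.~Bohm, Significance of electromagnetic
potentials in the quantum theory, Phys.\ Rev.\ \textbf{115} (1959) 485.

\bibitem{Ar} H.~Araki, A lattice of von Neumann algebras associated
with the quantum theory of a free Bose field, J.\ Math.\ Phys.\
\textbf{4} (1963) 1343.

\bibitem{Bo} H.-J.~Borchers, A remark on a theorem of B.~Misra,
Commun.\ Math.\ Phys.\ \textbf{4} (1967) 315.

\bibitem{Bu} D.~Buchholz, Gauss' law and the infraparticle problem,
Phys.\ Lett.\ B \textbf{174} (1986) 331.

\bibitem{BCRV1} D.~Buchholz, F.~Ciolli, G.~Ruzzi and E.~Vasselli, The
universal C*-algebra of the electromagnetic field, Lett.\ Math.\
Phys.\ \textbf{106} (2016) 269.

\bibitem{BCRV2} D.~Buchholz, F.~Ciolli, G.~Ruzzi and E.~Vasselli,
Linking numbers in local quantum field theory, Lett.\ Math.\ Phys.\
\textbf{109} (2019) 829.

\bibitem{BCRV3} D.~Buchholz, F.~Ciolli, G.~Ruzzi and E.~Vasselli, The
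universal algebra of the electromagnetic field III. Static charges and
emergence of gauge fields, arXiv:2111.01538.

\bibitem{BCRV4} D.~Buchholz, F.~Ciolli, G.~Ruzzi and E.~Vasselli,
Gauss's law, the manifestations of gauge fields, and their impact on
local observables, arXiv:2212.11009.

\bibitem{BDL} D.~Buchholz, C.~D'Antoni and R.~Longo, Nuclearity and
thermal states in conformal field theory, Commun.\ Math.\ Phys.\
\textbf{270} (2007) 267.

\bibitem{BF} D.~Buchholz and K.~Fredenhagen, Locality and the
structure of particle states, Commun.\ Math.\ Phys.\ \textbf{84}
(1982) 1.

\bibitem{BV} D.~Buchholz and R.~Verch, Scaling algebras and
renormalization group in algebraic quantum field theory, Rev.\ Math.\
Phys.\ \textbf{7} (1995) 1195.

\bibitem{CHMP} H.~Casini, M.~Huerta, J.~M.~Mag\'an and D.~Pontello,
Entropic order parameters for the phases of QFT, arXiv:2008.11748.

\bibitem{CM1} H.~Casini and J.~M.~Mag\'an, On completeness and
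generalized symmetries in quantum field theory, arXiv:2110.11358.

\bibitem{CM2} H.~Casini and J.~M.~Mag\'an, A generalization of the DHR
theorem for higher form symmetries, arXiv:2511.21810.

\bibitem{Di} P.~A.~M.~Dirac, Quantised singularities in the
electromagnetic field, Proc.\ Roy.\ Soc.\ Lond.\ A \textbf{133} (1931)
60.

\bibitem{DHR} S.~Doplicher, R.~Haag and J.~E.~Roberts, Local
observables and particle statistics I, Commun.\ Math.\ Phys.\
\textbf{23} (1971) 199.

\bibitem{DR} S.~Doplicher and J.~E.~Roberts, Why there is a field
algebra with a compact gauge group describing the superselection
structure in particle physics, Commun.\ Math.\ Phys.\ \textbf{131}
(1990) 51.

\bibitem{FM} J.~Fr\"ohlich and P.~A.~Marchetti, Gauge-invariant
charged, monopole and dyon fields in gauge theories,
arXiv:hep-th/9812004.

\bibitem{Haag} R.~Haag, \textit{Local Quantum Physics}, 2nd edition,
Springer, Berlin, 1996.

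\bibitem{Haa} U.~Haagerup, The standard form of von Neumann algebras,
Math.\ Scand.\ \textbf{37} (1975) 271.

\bibitem{Ho} B.~Holdom, Two U(1)'s and $\epsilon$ charge shifts,
Phys.\ Lett.\ B \textbf{166} (1986) 196.

\bibitem{Ja} R.~Jackiw, Dirac's magnetic monopoles (again),
arXiv:hep-th/0212058.

\bibitem{LC} L.~Le Cam, Locally asymptotically normal families of
distributions, Univ.\ California Publ.\ Statist.\ \textbf{3} (1960) 37.

\bibitem{LMPR} R.~Longo, V.~Morinelli, F.~Preta and K.-H.~Rehren,
Split property for free massless finite helicity fields,
arXiv:1806.04967.

\bibitem{Sch} J.~Schwinger, Sources and magnetic charge, Phys.\ Rev.\
\textbf{173} (1968) 1536.

\bibitem{Uh} A.~Uhlmann, The ``transition probability'' in the state
space of a *-algebra, Rep.\ Math.\ Phys.\ \textbf{9} (1976) 273.

\bibitem{WY} T.~T.~Wu and C.~N.~Yang, Concept of nonintegrable phase
factors and global formulation of gauge fields, Phys.\ Rev.\ D
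\textbf{12} (1975) 3845.

\bibitem{Zw} D.~Zwanziger, Quantum field theory of particles with both
electric and magnetic charges, Phys.\ Rev.\ \textbf{176} (1968) 1489.

\end{thebibliography}

\end{document}
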